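\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{NotIntro}[ThmIntro]{Notation}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Constr}[Thm]{Construction}

\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\mino}{\min\nolimits_{\preceq}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Weighted polyhedra, discriminants and semigroups]{Weighted polyhedra, discriminants and semigroups of hypersurface singularities}
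\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourtada and Schober characterized irreducible quasi-ordinary polynomials in characteristic zero by weighted characteristic polyhedra. We extend their invariant to reduced Weierstrass polynomials over any complete regular local ring. In residue characteristic zero we prove that the polyhedra at which the construction stops form a Minkowski summand of the Newton polyhedron of the discriminant, with optimal coefficients. The characterization of quasi-ordinary polynomials of degree $n$ persists in characteristic $p$ exactly when $p>n$. In every characteristic, the absence of obstructions is characterized by the extensions of monomial valuations. In particular, an irreducible hypersurface of dimension $d$ is a Teissier singularity if and only if, in suitable coordinates, $d$ lexicographic valuations have the same semigroup. This confirms an expectation of Mourtada and Schober.
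\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm,k)$ be a complete regular local ring with a fixed regular system of parameters $\x=(x_1,\ldots,x_d)$, for instance $R=k[[\x]]$. A Weierstrass polynomial
$$
f=z^n+a_1z^{n-1}+\ldots+a_n\in R[z],\qquad a_i\in\mm,
$$
is called quasi-ordinary if its discriminant is a monomial in $\x$ times a unit. Equivalently, the Newton polyhedron $\NP(\Disc f)$ has exactly one vertex.

Suppose for a moment that $k$ is algebraically closed of characteristic zero and that $f$ is irreducible. Mourtada and Schober \cite{MS1} attach to $f$ a sequence of weighted versions of Hironaka's characteristic polyhedron. The sequence continues as long as the polyhedra have one vertex. Their theorem says that $f$ is quasi-ordinary if and only if the last polyhedron is empty, an outcome which they record by the symbol $\infty$.

This leaves three questions. The first is the case of reducible polynomials, which is postponed in \cite[Remark 3.7]{MS1}. The second is what the last polyhedron says about $f$ when it is not empty. The third concerns positive characteristic, where the outcome $\infty$ is no longer equivalent to the condition on the discriminant and serves as the definition of \emph{Teissier singularities} \cite{MS2}. The introduction of \cite{MS2} states the expectation that these singularities are characterized by the following property: all extensions of rational monomial valuations induce the same overweight deformation.

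In this paper we answer the three questions. Our invariant $\kappa(f;\x)$ is a finite rooted tree (Construction \ref{Constr}). A node consists of a factor $g$ of $f$ and of polynomials $u_0,\ldots,u_t\in R[z]$ which serve as weighted coordinates. We minimize the weighted polyhedron $\Delta$ of $g$ by translating $u_t$. If $\Delta$ has one vertex, the prime factors of the initial form give the children of the node. If $\Delta$ is empty, the node is a leaf with label $\infty$. If $\Delta$ has several vertices, the node is a leaf $\ell$ which we call an \emph{obstruction}, and we put $\Delta(\ell):=\Delta$ and $m(\ell):=\deg u_t$. In the setting of \cite{MS1} the tree is a chain, namely the invariant of that paper computed in the coordinates $\x$.

Our first result is

\begin{ThmIntro}\label{ThmDisc}
Let $f\in R[z]$ be a reduced Weierstrass polynomial of degree $n$.
\begin{enumerate}
\item If $\operatorname{char}k=0$, then there is a polyhedron $Q$ such that
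$$
\NP(\Disc f)=Q+\sum_{\ell}m(\ell)\,\Delta(\ell),
$$
where the Minkowski sum ranges over the obstructions of $\kappa(f;\x)$.
\item If $\operatorname{char}k=0$ or $\operatorname{char}k>n$, then $f$ is quasi-ordinary if and only if every leaf of $\kappa(f;\x)$ is $\infty$.
\end{enumerate}
\end{ThmIntro}

By \cite{MS1}, an obstruction forces $\NP(\Disc f)$ to have a second vertex. By (1), every bounded edge of $\Delta(\ell)$ is parallel to an edge of $\NP(\Disc f)$ which is at least $m(\ell)$ times as long. The theorem is sharp in three respects. The coefficient $m(\ell)$ cannot be increased (Example \ref{Ex:sharp}). In characteristic $p$, part (2) fails in every degree $n\geq p$ (Example \ref{Ex:wild}). Finally, part (1) fails for cubics in every positive characteristic, even with smaller positive coefficients (Example \ref{Ex:Frob}).

The second result has no hypothesis on the characteristic. A monomial order $\preceq$ defines a monomial valuation $\nu_\preceq$ on $R$ with values in $(\IZ^d,\preceq)$. Write $f=f_1\cdots f_r$ with $f_i$ irreducible, and choose for each $i$ an extension $\nu_i$ of $\nu_\preceq$ to $A_i:=R[z]/\langle f_i\rangle$. It takes values in $\IQ^d$. The \emph{type} of $(\nu_1,\ldots,\nu_r)$ consists of
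\begin{itemize}
\item the Hilbert functions $\lambda\mapsto\dim_k(\gr_{\nu_i}A_i)_\lambda$ on $\IQ^d$;
\item for $i\neq j$, the value $\nu_i(f_j)$ and the least degree $s_{ij}$ of a polynomial $q\in R[z]$ with $\nu_i(q)\neq\nu_j(q)$.
\end{itemize}
If $f$ is irreducible and $k$ is algebraically closed, the type is just the semigroup of values, as a subset of $\IQ^d$. We call a non-empty set of monomial orders \emph{complete} if every vector which is $\succeq0$ for all of them lies in $\IQ^d_{\geq0}$. For example, $d$ lexicographic orders beginning with the $d$ different coordinates form a complete set.

\begin{ThmIntro}\label{ThmVal}
For a reduced Weierstrass polynomial $f\in R[z]$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every leaf of $\kappa(f;\x)$ is $\infty$.
\item[(b)] For every monomial order the extensions $\nu_i$ are unique, and neither their type nor the graded algebras $\gr_{\nu_i}A_i$ depend on the order.
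\item[(c)] For the orders of some complete set, the extensions can be chosen so that the type is always the same.
\end{enumerate}
\end{ThmIntro}

Under (a), one sequence of polynomials generates $\gr_{\nu_i}A_i$ for all orders, with the same relations. So the case $r=1$ proves the expectation of \cite{MS2}, and shows that it suffices to compare the semigroups of $d$ valuations. No incomplete set of orders is sufficient, and the number $d$ is optimal (Example \ref{Ex:orders}). Both theorems concern a given projection; we do not discuss how to choose it.

Let us indicate the closest earlier work. In characteristic zero, Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle-Hern\'andez \cite{ACLM} characterize possibly reducible quasi-ordinary polynomials by Newton maps and Newton trees. In that case Theorem \ref{ThmDisc}(2) is a polyhedral counterpart of their result. Theorem \ref{ThmDisc}(1) contains the theorem of Luengo \cite{Lu} and Parusi\'nski--Rond \cite{PR} that the characteristic polyhedron of a quasi-ordinary polynomial has at most one vertex. Gonz\'alez P\'erez \cite{GP} related the Newton polyhedra of $f$ and of $\Disc f$, and their fans, by means of fibre polytopes. The new feature of (1) is the sharp bound for the lengths of the edges. The lemmas of Section 2 adapt arguments of Hironaka \cite{H} and of MacLane and Vaqui\'e \cite{ML,Va}. For one valuation at a time, generating sequences on hypersurfaces are constructed by Cutkosky, Mourtada and Teissier \cite{CMT}.

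The key to Theorem \ref{ThmDisc}(1) is topological. We restrict the polynomial to an annulus whose boundary circles correspond to two vertices. The vertices determine the fractional Dehn twist coefficients of the two boundary braids, and each zero of the discriminant changes this coefficient by at most one. The key to Theorem \ref{ThmVal} is that a semigroup determines the vertex which its order selects.

Section 1 recalls basic facts and Section 2 treats weighted polyhedra. In Section 3 we construct the invariant and prove the easy part of Theorem \ref{ThmVal}, whose proof is completed in Section 4. Sections 5 and 6 contain the proofs of Theorem \ref{ThmDisc}(2) and (1).

\begin{NotIntro}
For $v,v'\in\IR^d$ we write $v\geq v'$ if $v-v'\in\IR^d_{\geq0}$, and $v>v'$ if moreover $v\neq v'$. For a set $P$, the notation $P>v$ means that all points of $P$ are $>v$. A \emph{monomial order} $\preceq$ is a total order of the group $\IQ^d$ which refines $\leq$.
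\end{NotIntro}

\section{Quasi-ordinary polynomials and monomial valuations}

The polyhedron \emph{spanned} by $S\subset\IQ^d$ is $\operatorname{conv}(S)+\IR^d_{\geq0}$. All our polyhedra are spanned by finite sets. For such a polyhedron $P$ let $\mino P$ be its smallest rational point, with $\mino\varnothing=\infty$. This point is a vertex. Every vertex arises in this way from an order $\preceq_w$ which compares scalar products with a vector $w\in\IR^d_{>0}$ with rationally independent entries. We have $P\subset P'$ if and only if $\mino P\succeq\mino P'$ for all orders, and $P>v$ if and only if $\mino P\succ v$ for all orders. As $\mino$ is additive, a Minkowski sum has exactly one vertex if and only if each summand has.

Fix representatives of $k$ in $R$, including $0$ and $1$. Each $a\in R$ has a unique expansion $\sum c_\alpha\x^\alpha$ with representatives as coefficients. The exponents which occur span the Newton polyhedron $\NP(a)$. It is standard, also in mixed characteristic (cf.\ \cite[Section 2.1]{CP}), that
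$$
\nu_\preceq(a):=\mino\NP(a)
$$
is a valuation which does not depend on the representatives, and that its graded ring is $k[\X]=k[X_1,\ldots,X_d]$.

Extend $\nu_\preceq$ to a valuation $\bar\nu$ of an algebraic closure of the fraction field of $R$. For a monic $f\in R[z]$, a \emph{valuation of $f$ over $\preceq$} is a map
$$
\nu:R[z]\to\IQ^d\cup\{\infty\},\qquad q\mapsto\bar\nu(q(\zeta)),
$$
where $\zeta$ is a root of $f$. If $f$ is irreducible, these are exactly the extensions of $\nu_\preceq$ to $R[z]/\langle f\rangle$.

A \emph{Kummer extension} of $R$ is a ring $R'=S[x_1^{1/N},\ldots,x_d^{1/N}]$. Here $N$ is invertible in $R$, and $S$ is a finite \'etale local $R$-algebra whose residue field $k'$ is Galois over $k$ and contains the $N$-th roots of unity. The ring $R'$ is complete regular local with parameters $x_i^{1/N}$, and we measure its polyhedra by exponents of $\x$. Its fraction field is Galois over that of $R$. The Galois group multiplies the parameters by roots of unity, so it preserves Newton polyhedra.

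\begin{Thm}[Abhyankar--Jung]\label{AJ}
If $g\in R[z]$ is quasi-ordinary of degree $e$ and $e!$ is invertible in $R$, then the roots of $g$ lie in a Kummer extension of $R$.
\end{Thm}

This is Abhyankar's lemma \cite[XIII, 5.3]{SGA}. Indeed, the splitting field of $g$ defines an \'etale Galois cover of $\operatorname{Spec}R[(x_1\cdots x_d)^{-1}]$, which is tame because its degree divides $e!$.

\section{Weighted polyhedra and their valuations}

Let $\uu=(u_0,\ldots,u_t)$ be monic polynomials in $R[z]$ of degrees $m_i=n_1\cdots n_i$, where $m_0=1$, and let $v_1,\ldots,v_t\in\IQ^d_{\geq0}$. Put $\tau_0:=0$ and $\tau_i:=n_iv_i$. Every element $a$ of the module
$$
M:=\{a\in R[z]\mid\deg a<m_t\}
$$
is uniquely a sum of terms $c\,\x^\alpha u_0^{b_1}\cdots u_{t-1}^{b_t}$ with distinct exponents, where $0\leq b_i<n_i$ and $c$ is a representative. Such a term has \emph{weight} $\alpha+\sum b_iv_i$. The weights which occur span a polyhedron $\NP_\uu(a)$. A monic polynomial of degree $em_t$, $e\geq1$, can be written as
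\begin{equation}\label{eq:exp}
f=u_t^e+a_1u_t^{e-1}+\ldots+a_e,\qquad a_i\in M.
\end{equation}
Following \cite{MS1}, its \emph{weighted polyhedron} $\Delta(f;\uu)$ is the convex hull of the polyhedra $\frac1i\NP_\uu(a_i)$. We say that $f$ is \emph{adapted} to $\uu$ if it has the form \eqref{eq:exp} and $\Delta(f;\uu)>\tau_t$.

\begin{Def}\label{Def:system}
We define \emph{weighted systems} $\uu$ and their $\IQ^d$-graded domains $G_t$ by induction on $t$. For $t=0$ we require $u_0-z\in\mm$ and put $G_0:=k[\X]$.

Suppose that $\uu$ is a weighted system and that $G_t$ is free over $k[\X]$ on the monomials $U_0^{b_1}\cdots U_{t-1}^{b_t}$, $0\leq b_i<n_i$. For $a\in M$ let $[a]_\gamma\in G_t$ be the sum of the terms of weight $\gamma$, written in capital letters and with coefficients reduced modulo $\mm$. For $f$ as in \eqref{eq:exp} put
$$
\ini_\gamma f:=U_t^e+\sum_{i=1}^e[a_i]_{i\gamma}\,U_t^{e-i}\in G_t[U_t].
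$$
This is homogeneous when $U_t$ has weight $\gamma$. A \emph{prime} is a monic homogeneous polynomial which generates a prime ideal of $G_t[U_t]$.

Then $(\uu,u_{t+1})$ is a weighted system if $u_{t+1}$ is adapted to $\uu$, the polyhedron $\Delta(u_{t+1};\uu)$ has a single vertex $v_{t+1}$, and $\Phi_{t+1}:=\ini_{v_{t+1}}u_{t+1}$ is a prime of degree $n_{t+1}\geq2$. We put $G_{t+1}:=G_t[U_t]/\langle\Phi_{t+1}\rangle$.
\end{Def}

From now on $\uu$ is a weighted system, and $\uu^-:=(u_0,\ldots,u_{t-1})$. Note that $v_{i+1}>\tau_i$. A homogeneous element of $G_t[U_t]$ has a \emph{lift} in $R[z]$, obtained by returning to small letters and representatives. All terms of a lift have the same weight.

\begin{Lem}\label{Lem:primes}
If $U_t$ has weight $\gamma>\tau_t$, then every monic homogeneous element of $G_t[U_t]$ is a product of primes.
\end{Lem}

\begin{proof}
The graded domain $G_t[\X^{-1}]$ is finite over $k[\X^{\pm1}]$, so its non-zero homogeneous elements are units. By Euclidean division the assertion holds over this ring. The non-leading coefficients of the monic factors have weights $\geq\gamma$. By induction on $t$, the basis monomials of $G_t$ have weights $\leq\sum(n_i-1)v_i\leq\tau_t$. Hence these coefficients lie in $G_t$. For a factor $\Phi$, the ring $G_t[U_t]/\langle\Phi\rangle$ is free over $G_t$. So it embeds in its localization at $X_1\cdots X_d$, which is a domain.
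\end{proof}

Given a monomial order and $\gamma\succ\tau_t$, we put, for $a,a_i\in M$,
$$
\mu(a):=\mino\NP_\uu(a),\qquad
\mu_\gamma\Big(\sum a_iu_t^i\Big):=\min_i\big(\mu(a_i)+i\gamma\big).
$$

\begin{Lem}\label{Lem:ML}
Let $f$ be as in \eqref{eq:exp}.
\begin{enumerate}
\item $\mu_\gamma$ is a valuation on $R[z]$ with graded ring $G_t[U_t]$.
\item We have $\gamma\preceq\mino\Delta(f;\uu)$ if and only if the $\mu_\gamma$-initial form of $f$ has degree $e$ in $U_t$. This form is then $\ini_\gamma f$, and it differs from $U_t^e$ exactly when $\gamma=\mino\Delta(f;\uu)$.
\item Let $t\geq1$. Then $f$ is adapted to $\uu$ if and only if $v_t$ is the only vertex of $\Delta(f;\uu^-)$ and the initial form at this vertex is $\Phi_t^e$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (2) follows from the definitions, and (1) is clear for $t=0$. Let $t\geq1$ and let $\mu^-$ be the valuation given by $\uu^-$ and $v_t$. It equals $\mu$ on $M$. For $\mu^-$, the initial form of $u_t$ is $\Phi_t$, and those of the elements of $M$ have degree $<n_t$ in $U_{t-1}$. So the initial forms of the summands of $\sum a_iu_t^i$ have different degrees and cannot cancel. In particular, $f$ has initial form $\Phi_t^e$ if and only if $\mino\Delta(f;\uu)\succ\tau_t$. Letting the order vary gives (3).

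For non-zero $a,b\in M$ write $ab=r+su_t$ with $r,s\in M$. The prime $\Phi_t$ does not divide the initial form of $ab$. Therefore
$$
\mu(r)=\mu(a)+\mu(b)\preceq\mu(s)+\tau_t,
$$
and the initial form of $r$ is the product of those of $a$ and $b$ in $G_t$. Since $\gamma\succ\tau_t$, the filtration defined by $\mu_\gamma$ is multiplicative with graded ring $G_t[U_t]$. This ring is a domain, which proves (1).
\end{proof}

\noindent{\bf Choices for $u_t$:}
Let $a\in M$ with $\NP_\uu(a)>\tau_t$. By Lemma \ref{Lem:ML}(3), the \emph{translation} $u_t':=u_t+a$ gives a weighted system $\uu'$ with the same $v_i$ and $\Phi_i$. Moreover,
\begin{equation}\label{eq:transl}
\mu(a)\succeq\gamma\quad\Longrightarrow\quad\mu'_\gamma=\mu_\gamma\ \text{ and }\ U_t'=U_t+[a]_\gamma.
\end{equation}
Indeed, $\mu_\gamma(u_t')\succeq\gamma$ gives $\mu_\gamma\succeq\mu_\gamma'$, and the situation is symmetric. Thus, for adapted $f$, the inclusion $\NP_\uu(a)\subset\Delta(f;\uu)$ implies $\Delta(f;\uu')\subset\Delta(f;\uu)$.

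A vertex $v$ of $\Delta(f;\uu)$ is \emph{solvable} if $\ini_vf$ is a power of a prime of degree one. An adapted $f$ is \emph{prepared} if no vertex is solvable.

\begin{Lem}\label{Lem:prep}
An adapted $f$ becomes prepared after a translation $u_t\mapsto u_t+a$ with $\NP_\uu(a)\subset\Delta(f;\uu)$.
\end{Lem}

\begin{proof}
Choose a solvable vertex $v$ with the least sum of coordinates $|v|$. Write $\ini_vf=(U_t+\alpha)^e$ and translate by the lift of $\alpha$. By \eqref{eq:transl}, the polyhedron shrinks and no longer contains $v$. Repeat this step, and suppose that the process is infinite.

The removed points are distinct and lie in $\frac1N\IZ^d_{\geq0}$ for a fixed $N$. So they tend to infinity, and the sum of the translations converges in $M$. Submodules of $M$ are closed, hence the sum $a$ satisfies $\NP_\uu(a)\subset\Delta(f;\uu)$. Let $v$ be a vertex of the polyhedron for $u_t+a$, and choose an order $\preceq_w$ for which it is the minimum. The tails of the series eventually have value $\succ v$. By \eqref{eq:transl}, $v$ is a vertex with the same initial form at all late stages. If it were solvable, all late steps would remove points $v'$ with $|v'|\leq|v|$, which is impossible.
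\end{proof}

The next lemma connects the polyhedra with the valuations of $f$.

\begin{Lem}\label{Lem:branch}
Let $f$ be adapted to $\uu$, let $\nu$ be a valuation of $f$ over $\preceq$, and put $\lambda:=\mino\Delta(f;\uu)$.
\begin{enumerate}
\item We have $\nu=\mu$ on $M$, and this identifies $G_t$ with a subring of $\gr_\nu R[z]$. Moreover, $\nu(u_t)\succeq\lambda$.
\item Let $\gamma>\tau_t$ and $\gamma\preceq\lambda$. Then $\nu\succeq\mu_\gamma$, and the kernel of the induced map $G_t[U_t]\to\gr_\nu R[z]$ is generated by a prime factor $\Phi_\nu$ of $\ini_\gamma f$. As $\nu$ ranges over the valuations of $f$ over $\preceq$, every prime factor occurs.
\end{enumerate}
\end{Lem}

Thus, for $q\neq0$, we have $\nu(q)\succ\mu_\gamma(q)$ exactly when $\Phi_\nu$ divides the $\mu_\gamma$-initial form of $q$.

\begin{proof}
We use induction on $t$. The first claim of (1) is clear for $t=0$. For $t\geq1$ it follows from (2) for $\uu^-$ and $v_t$, where the kernel is $\langle\Phi_t\rangle$ by Lemma \ref{Lem:ML}(3). If $\nu(u_t)\prec\lambda$, then $u_t^e$ would be the only summand of least value in \eqref{eq:exp}, whereas $\nu(f)=\infty$. This proves (1).

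It follows that $\nu\succeq\mu_\gamma$. The kernel in (2) is a prime ideal which contains $\ini_\gamma f$, hence a prime factor $\Phi_\nu$, and which meets $G_t$ in zero. As the domain $G_t[U_t]/\langle\Phi_\nu\rangle$ is integral over $G_t$, the kernel equals $\langle\Phi_\nu\rangle$.

Suppose that a prime factor $\Phi$ never occurs. Let $q$ be the lift of the product $\Psi$ of the primes different from $\Phi$ which divide $\ini_\gamma f$. Then $\bar\nu(q(\zeta))\succ\mu_\gamma(q)$ for all roots $\zeta$ of $f$. So, for $\chi(T):=\prod_\zeta(T-q(\zeta))\in R[T]$, the $\mu_\gamma$-initial form of $\chi(q)$ is a power of $\Psi$. By the Cayley--Hamilton theorem $f$ divides $\chi(q)$. Hence $\Phi$ divides $\Psi$, a contradiction.
\end{proof}

\section{The invariant and the first implication}

To treat reducible polynomials we have to lift factorizations of initial forms. For $t=0$, compare the irreducibility criterion of Rond and Schober \cite{RS}.

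\begin{Prop}\label{Prop:split}
Let $f$ be adapted to $\uu$.
\begin{enumerate}
\item Every non-constant monic factor $g$ of $f$ is adapted, and $\Delta(g;\uu)\subset\Delta(f;\uu)$. In particular, $u_t$ is irreducible.
\item Suppose that $\Delta(f;\uu)$ has a single vertex $v$, and write $\ini_vf=\prod\Phi^{e_\Phi}$ with distinct primes $\Phi$. There is a unique factorization $f=\prod f_\Phi$ into monic polynomials with $\ini_vf_\Phi=\Phi^{e_\Phi}$. For $\Phi\neq\Psi$, the resultant of $f_\Phi$ and $f_\Psi$ is a monomial times a unit.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Write $f=gh$. We claim that $\deg g=e'm_t$ and $\deg h=e''m_t$ with $e'+e''=e$. This is clear for $t=0$. For $t\geq1$, take $\mu^-$ as in the proof of Lemma \ref{Lem:ML}. The initial forms of $g$ and $h$ are, up to units, $\Phi_t^{e'}$ and $\Phi_t^{e''}$ with $e'+e''=e$. Hence $\deg g\geq e'm_t$ and $\deg h\geq e''m_t$, and the claim follows.

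Now take any order and $\tau_t\prec\gamma\preceq\mino\Delta(f;\uu)$. The $\mu_\gamma$-initial forms of $g$ and $h$ have degrees at most $e'$ and $e''$, and their product has degree $e$. By Lemma \ref{Lem:ML}(2), $\gamma\preceq\mino\Delta(g;\uu)$. This gives the inclusion.

(2) For existence and uniqueness it suffices to show that $\ini_vg$ is a power of one prime when $g$ is an irreducible factor of $f$. Let $\phi$ be the lift of a prime factor $\Phi$ of $\ini_vg$. Let $\rho$ be its weight and choose $N\geq1$ with $N\rho\in\IZ^d$. Consider $b:=\phi^N/\x^{N\rho}$ in the fraction field of $R[z]/\langle g\rangle$. By Lemma \ref{Lem:branch}, $\nu(b)\succeq0$ for all valuations of $g$ over all orders. So the coefficients of the characteristic polynomial of $b$, which have monomial denominators, lie in $R$.

Thus $R[b]$ is a domain finite over $R$. It is local because $R$ is complete, and every $\nu$ is centered at its maximal ideal. So $\nu(b)\succ0$ holds for all $\nu$ or for none. This condition means $\Phi_\nu=\Phi$. By Lemma \ref{Lem:branch}(2), $\Phi$ is the only prime factor.

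Finally, every valuation of $f_\Phi$ takes the value $(\deg f_\Psi/m_t)v$ on $f_\Psi$. Hence $\nu_\preceq(\Res(f_\Phi,f_\Psi))$ is finite and independent of the order.
\end{proof}

\begin{Constr}\label{Constr}
Let $f$ be a reduced Weierstrass polynomial. The nodes of $\kappa(f;\x)$ are pairs $(g,\uu)$, where $g$ is a factor of $f$ adapted to $\uu$. The root is $(f,(z))$. At each node we first translate $u_t$ so that $g$ is prepared. Put $\Delta:=\Delta(g;\uu)$.
\begin{itemize}
\item If $\Delta=\varnothing$, the node is a leaf with label $\infty$. Here $g=u_t$, since $g$ is reduced.
\item If $\Delta$ has several vertices, the node is a leaf $\ell$ with label $(m(\ell),\Delta(\ell)):=(m_t,\Delta)$, called an \emph{obstruction}.
\item If $\Delta$ has a single vertex $v$, the node has label $v$ and one child for each prime factor $\Phi$ of $\ini_vg$. The child is $(g_\Phi,\uu)$ if $\deg\Phi=1$. Otherwise it is $(g_\Phi,(\uu,\phi))$, where $\phi$ is the lift of $\Phi$.
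\end{itemize}
If $\deg\Phi\geq2$, then $\Phi(0)\neq0$. So $(\uu,\phi)$ is a weighted system with $v_{t+1}=v$, and $g_\Phi$ is adapted to it by Lemma \ref{Lem:ML}(3). Since $v$ is not solvable, the integer $e=\deg g/m_t$ drops from a node to each child. Hence the tree is finite.
\end{Constr}

\begin{Rk}\label{Rk:indep}
(1) The labelled tree does not depend on the choices. Suppose that $g$ is prepared for two systems $\uu,\uu'$ with the same $m_t$ and $\tau_t$. Fix an order and let $\lambda\preceq\lambda'$ be the minima of the two polyhedra, with $\lambda\neq\infty$. By Lemma \ref{Lem:branch}(1), $\mu=\mu'$ on $M$ and $\mu(u_t'-u_t)\succeq\lambda$. As in \eqref{eq:transl} we get $\mu_\lambda=\mu'_\lambda$. If $\lambda\prec\lambda'$, then $\ini_\lambda g=(U_t')^e$ and $\lambda$ would be solvable. So the polyhedra agree. If they have a single vertex $v$, then $\mu_v=\mu_v'$ shows that the factors $g_\Phi$ and the degrees of the primes agree too.

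(2) If $f$ is irreducible, the tree is a chain. It ends with $\infty$ if and only if $f$ is the last member of a weighted system. If $R=k[[\x]]$ with $k$ algebraically closed, the $\Phi_i$ are binomials and we recover \cite[Construction 3.5]{MS1} in fixed coordinates. In \cite{MS1,MS2} the coordinates $\x$ are also adjusted along the way. Thus Teissier singularities are those for which the chain ends with $\infty$ for some choice of $\x$.
\end{Rk}

\begin{Ex}
For $f=(z^2-x_1^3x_2^2)((z-x_1x_2)^2-x_1^2x_2^3)$, the root has label $(1,1)$ and initial form $U_0^2(U_0-X_1X_2)^2$. Its children have the incomparable labels $(\frac32,1)$ and $(1,\frac32)$. Each of them is followed by $\infty$.
\end{Ex}

We record how the type is read off from a node $(g,\uu)$ with $\lambda:=\mino\Delta(g;\uu)\neq\infty$. Let $f_i,f_j$ be distinct irreducible factors of $g$ with unique valuations $\nu_i,\nu_j$ over $\preceq$. By Lemma \ref{Lem:branch}(2), $\ini_\lambda f_i$ is a power of the prime $\Psi_i:=\Phi_{\nu_i}$, and $\nu_i=\mu_\lambda$ in degrees $<m_t\deg\Psi_i$. Hence
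\begin{equation}\label{eq:sij}
s_{ij}\geq m_t\min(\deg\Psi_i,\deg\Psi_j).
\end{equation}
If $\Psi_i\neq\Psi_j$, then $\nu_i$ and $\nu_j$ differ on the lifts of both primes, and $\nu_i(f_j)=\mu_\lambda(f_j)$. Thus
\begin{equation}\label{eq:contact}
\Psi_i\neq\Psi_j\quad\Longrightarrow\quad\text{\eqref{eq:sij} is an equality and }\ \nu_i(f_j)=\frac{\deg f_j}{m_t}\,\lambda.
\end{equation}

\begin{Prop}
In Theorem \ref{ThmVal}, (a) implies (b).
\end{Prop}

\begin{proof}
Each $f_i$ is the polynomial $u_t$ of a leaf, so that $A_i=M$ as modules. By Lemma \ref{Lem:branch}(1), $\nu_i$ is unique and $\gr_{\nu_i}A_i=G_t$ for every order. For $i\neq j$, consider the last node whose polynomial is divisible by $f_if_j$. Its polyhedron has a single vertex, and the primes $\Psi_i\neq\Psi_j$ do not depend on the order. We conclude by \eqref{eq:contact}.
\end{proof}

\section{Recovering vertices from semigroups}

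It is clear that (b) implies (c), so it remains to deduce (a) from (c). In the next three statements, $f$ is an irreducible Weierstrass polynomial of degree $n$, $A:=R[z]/\langle f\rangle$, and $\nu$ is a valuation of $f$ over $\preceq$. The ring $A$ is local with residue field $k$, and $\nu$ is positive on its maximal ideal. We begin with a form of the linear compactness of $A$.

\begin{Lem}\label{Lem:max}
For $a\in A$ and an $R$-submodule $E\subset A$, the valuation $\nu$ attains a maximum, possibly $\infty$, on $a+E$.
\end{Lem}

\begin{proof}
The sets $C_b:=\{c\in a+E\mid\nu(c)\succeq\nu(b)\}$, for $b\in a+E$, form a chain of cosets of submodules. As $A/\mm^jA$ has finite length, their images in it have a smallest member. These members form a surjective inverse system. So some $c\in A$ lies in $C_b+\mm^jA$ for all $b$ and $j$. Since $C_b$ is closed, $c\in C_b$ for all $b$.
\end{proof}

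The link between finite generation and uniqueness of extensions, which appears in the next proof, has been studied by Cutkosky \cite{Cu}; see also \cite{CMT}.

\begin{Lem}\label{Lem:unique}
If $\nu(A\setminus\{0\})\subset\IQ^d_{\geq0}$, then $\nu$ is the only valuation of $f$ over $\preceq$.
\end{Lem}

\begin{proof}
The graded module $(\gr_\nu A)[\X^{-1}]$ is free over $k[\X^{\pm1}]$. Its rank is at most $n$, because elements with independent initial forms are independent over $R$. Choose a homogeneous basis with weights in $[0,1)^d$. By hypothesis, its $k[\X]$-span contains $\gr_\nu A$. So $\gr_\nu A$ is generated over $k[\X]$ by the initial forms of finitely many non-zero elements $b_j$. Put
$$
E_\lambda:=\Big\{\sum r_jb_j\ \Big|\ r_j\in R,\ \nu(r_jb_j)\succeq\lambda\Big\}.
$$
If $\nu(a)\succeq\lambda$, then the value of any non-zero element of $a+E_\lambda$ can be increased within this coset. By Lemma \ref{Lem:max}, $a\in E_\lambda$.

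Let $\tilde\nu$ be a valuation of $f$ over $\preceq$, and choose $i$ such that $\tilde\nu(b_i)-\nu(b_i)$ is minimal. For $a\neq0$ write $ab_i=\sum r_jb_j$ with $\nu(r_jb_j)\succeq\nu(ab_i)$. Then
$$
\tilde\nu(ab_i)\succeq\min_j\big(\nu(r_jb_j)+\tilde\nu(b_j)-\nu(b_j)\big)\succeq\nu(a)+\tilde\nu(b_i).
$$
So $\tilde\nu\succeq\nu$ on $A$. Every $a\neq0$ divides a non-zero element of $R$, on which the two valuations agree. Hence $\tilde\nu=\nu$.
\end{proof}

\begin{Prop}\label{Prop:vertex}
Let $f$ be prepared for $\uu$. Suppose that $f$ has unique valuations $\nu,\nu'$ over two orders $\preceq,\preceq'$, and that they have the same Hilbert function. Then the minima $\lambda,\lambda'$ of $\Delta(f;\uu)$ for these orders coincide.
\end{Prop}

\begin{proof}
We may assume $\Delta(f;\uu)\neq\varnothing$. Let $c\in A$ be non-zero. By uniqueness, $n\nu(c)$ and $n\nu'(c)$ are the minima, for the two orders, of the Newton polyhedron of the norm of $c$. Therefore
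\begin{equation}\label{eq:norm}
\nu(c)\succeq'\nu'(c).
\end{equation}
We view $M$ as a submodule of $A$, and call $c$ \emph{new} if its $\nu$-initial form is not in $G_t$. Two new elements which are congruent modulo $M$ have the same value under $\nu$, since otherwise their difference would be a new element of $M$.

By Lemma \ref{Lem:branch}(2), $\ini_\lambda f$ is a power of $\Phi_\nu$. As $\lambda$ is not solvable, $\deg\Phi_\nu\geq2$. So $u_t$ is new and $\nu(u_t)=\lambda$. The same argument for $\nu'$ shows that the common Hilbert function exceeds that of $G_t$ at $\lambda'$. Hence there is a new element $a$ with $\nu(a)=\lambda'$. By Euclidean division, $a\equiv u_tb$ modulo $M$ for some $b\in A$. If $b$ is a unit, its initial form lies in $k^\times$. Then $u_tb$ is new and $\lambda'=\nu(u_tb)=\lambda$.

Suppose that $b$ is not a unit, so that $\nu'(u_tb)\succ'\lambda'$. Put $E:=\{h\in M\mid\nu'(h)\succ'\lambda'\}$ and choose $c\in u_tb+E$ with $\nu(c)$ maximal. We have $c\neq0$, because $a\notin M$. By \eqref{eq:norm},
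\begin{equation}\label{eq:big}
\nu(c)\succeq'\nu'(c)\succ'\lambda'.
\end{equation}
If the $\nu$-initial form of $c$ were in $G_t$, its lift $h$ would satisfy $\nu'(h)=\nu(c)$. Then $h\in E$ and $\nu(c-h)\succ\nu(c)$, against maximality. So $c$ is new, and $\nu(c)=\nu(a)=\lambda'$. This contradicts \eqref{eq:big}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmVal}]
Assume (c). The semigroup of $\nu_i$ is the same for all orders of the complete set, and it is non-negative for each of them. So it lies in $\IQ^d_{\geq0}$, and the chosen extensions are unique by Lemma \ref{Lem:unique}.

Let $(g,\uu)$ be a node, with $g$ prepared and $\Delta:=\Delta(g;\uu)\neq\varnothing$. Let $\lambda,\lambda'$ be the minima of $\Delta$ for two orders $\preceq,\preceq'$ of the set. It suffices to prove $\lambda=\lambda'$. Indeed, completeness then shows that all vertices are $\geq\lambda$, so that there is no obstruction.

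For the factors $f_i$ of $g$, let $\Psi_i$ and $\Psi'_i$ be the primes of \eqref{eq:sij} for the two orders. Prepare $f_i$ as in Lemma \ref{Lem:prep}. By Proposition \ref{Prop:vertex}, the resulting polyhedron has the same minimum $\gamma_i$, possibly $\infty$, for both orders. The translation changes neither $\mu_\lambda$ nor its analogue for $\preceq'$, by \eqref{eq:transl}. Hence
\begin{equation}\label{eq:deg2}
\deg\Psi_i\geq2\iff\gamma_i=\lambda,\qquad\deg\Psi'_i\geq2\iff\gamma_i=\lambda'.
\end{equation}

Suppose first that all $\Psi_i'$ are equal. As $\lambda'$ is not solvable, they have degree $\geq2$. So $\gamma_i=\lambda'$ for all $i$, and $s_{ij}\geq2m_t$ for all $i\neq j$ by \eqref{eq:sij}. Some $\Psi_i$ also has degree $\geq2$. This follows from \eqref{eq:contact} if two of the $\Psi_i$ differ, and from the fact that $\lambda$ is not solvable otherwise. By \eqref{eq:deg2}, $\lambda=\gamma_i=\lambda'$. The case where all $\Psi_i$ are equal is symmetric.

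In the remaining case, the $\Psi_i$ and the $\Psi_i'$ define two partitions of the set of factors, each with at least two classes. Some pair $i,j$ is separated by both. To see this, take a pair separated by the first. If it lies in one class of the second, one of its members can be paired with any index outside that class. Now \eqref{eq:contact} and $\nu_i(f_j)=\nu_i'(f_j)$ give $\lambda=\lambda'$.
\end{proof}

\begin{Ex}\label{Ex:orders}
Completeness is necessary in (c). Given an incomplete non-empty set of orders, choose $\beta\in\IZ^d\setminus\IZ^d_{\geq0}$ which is positive for all of them. Choose $\alpha\in\IZ^d$ with large odd entries and put
$$
f=z^2-\x^\alpha-\x^{\alpha+2\beta}.
$$
For all these orders the graded algebra is $k[\X][U_0]/\langle U_0^2-\X^\alpha\rangle$. But the root of $\kappa(f;\x)$ is an obstruction, with vertices $\alpha/2$ and $\alpha/2+\beta$.

A complete set has at least $d$ elements. Indeed, let $\beta_i$ have $i$-th entry $-1$ and all other entries $1$. Each $\beta_i$ must be negative for some order of the set. No order makes two of them negative, as $\beta_i+\beta_j\geq0$ for $i\neq j$.
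\end{Ex}

\begin{Ex}
The integers $s_{ij}$ cannot be omitted from the type. In characteristic $p$ take $f_1=z^p-x_1$ and $f_2=(z-x_2)^p-x_1$. The graded algebras of the factors and the values $\nu_1(f_2)=\nu_2(f_1)=(0,p)$ do not depend on the order. Yet the polyhedron of $f_1f_2$ has the two non-solvable vertices $(\frac1p,0)$ and $(0,1)$.
\end{Ex}

\section{Computing discriminants by using Newton maps}

We now reduce weighted polyhedra to ordinary ones, by substitutions of Newton--Puiseux type (cf.\ \cite{ACLM}). For a Weierstrass polynomial $g$ in a variable $T$, we write $\Delta(g;T)$ for its polyhedron with respect to the system $(T)$.

\begin{Prop}\label{Prop:Newton}
Let $f$ be reduced and prepared for $\uu$, and suppose that $\deg f=em_t$ is invertible in $R$ and that $\Disc f\neq0$. There are a Kummer extension $R'$, a prepared Weierstrass polynomial $g\in R'[T]$ of degree $e$, and $\delta\in\IQ^d$ such that
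$$
\Delta(f;\uu)=\tau_t+\Delta(g;T),\qquad\NP(\Disc f)=\delta+m_t\,\NP(\Disc g).
$$
\end{Prop}

\begin{proof}
The constant term of $\Phi_i$ is non-zero of weight $n_iv_i$, so $m_iv_i\in\IZ^d$ by induction. We take a Kummer extension $(R',\mm',k')$ with $N=m_t$ and enlarge $k'$ when needed. Put $\lambda_0:=0$ and $\lambda_{i+1}:=\lambda_i+v_{i+1}-\tau_i>\lambda_i$.

\emph{Step 1: the roots of $u_i$.} We claim that $u_i$ has $m_i$ roots in $R'$, and that any two differ by $\x^{\lambda_j}$ times a unit, for some $j\leq i$. We also claim that, for each root $\eta$, the substitution $z=\eta+\x^{\lambda_i}T$ gives
\begin{equation}\label{eq:subst}
u_j=\x^{v_{j+1}}\epsilon_j(T)\quad(j<i),\qquad u_i=\x^{\tau_i}\,T\,\epsilon_i(T),
\end{equation}
where $\epsilon_0,\ldots,\epsilon_i\in R'[T]$ have unit constant terms.

This is clear for $i=0$. Assume it for $i$, and let $c_j\in k'$ be the residue of $\epsilon_j(0)$. Lemma \ref{Lem:branch}(1), applied to the polynomial $u_i$ and its root $\eta$, gives an embedding
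$$
\iota:G_i\hookrightarrow k'[\X^{1/N}],\qquad U_j\mapsto c_j\X^{v_{j+1}}.
$$
If $i<t$, substitute $T=\x^{v_{i+1}-\tau_i}Y$. All terms in the expansion of $u_{i+1}$ have weight $\geq\tau_{i+1}$. So $u_{i+1}=\x^{\tau_{i+1}}P(Y)$ with $P\in R'[Y]$. The reduction $\bar P$ modulo $\mm'$ is obtained from $\iota(\Phi_{i+1})$ by setting $\X=(1,\ldots,1)$ and $U_i=c_iY$.

The polynomial $\Phi_{i+1}$ is irreducible over the fraction field of $G_i$, and its degree is invertible. So its discriminant, like its constant term, is a non-zero homogeneous element of $G_i$. Therefore $\bar P$ has $n_{i+1}$ simple non-zero roots. After enlarging $k'$, Hensel's lemma lifts them to roots $\theta\in R'$ of $P$, which are units. The elements $\eta+\x^{\lambda_{i+1}}\theta$ are $m_{i+1}$ roots of $u_{i+1}$ with the required differences. Substituting $Y=\theta+T'$ gives \eqref{eq:subst} for $i+1$, in the variable $T'$.

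\emph{Step 2: the discriminant.} Let $\eta$ be a root of $u_t$. As $f$ is adapted, \eqref{eq:subst} shows that $\x^{-e\tau_t}f(\eta+\x^{\lambda_t}T)$ lies in $R'[T]$ and is congruent to $T^e\epsilon_t^e$ modulo $\mm'$. By Hensel's lemma,
\begin{equation}\label{eq:geta}
f(\eta+\x^{\lambda_t}T)=\x^{e\tau_t}\,g_\eta(T)\,h_\eta(T),
\end{equation}
where $g_\eta$ is a Weierstrass polynomial of degree $e$ and $h_\eta(0)$ is a unit.

The roots $\theta$ of $g_\eta$ give $e$ roots $\eta+\x^{\lambda_t}\theta$ of $f$. These $\theta$ lie in the maximal ideal of the integral closure of $R'$ in a splitting field. So two roots of $f$ coming from different $\eta$ differ by a monomial times a unit of this local ring. In particular we have found all roots of $f$, and $\Disc f$ equals $\prod_\eta\Disc g_\eta$ up to a monomial and a unit. Since $u_t$ is irreducible, the Galois group permutes the $\eta$ transitively. It permutes the $g_\eta$ accordingly, up to scaling $T$ by roots of unity. So all $\Disc g_\eta$ have the same Newton polyhedron. This proves the second formula, with $g:=g_\eta$ for any $\eta$.

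\emph{Step 3: the polyhedron.} Fix an order and $\gamma\succ\tau_t$. Consider the monomial valuation of $R'[T]$ which gives $T$ the value $\gamma-\tau_t$. By \eqref{eq:subst}, our substitution induces a map of graded rings
$$
G_t[U_t]\to k'[\X^{1/N}][T],\qquad U_t\mapsto c_t\X^{\tau_t}T,
$$
extending $\iota$. This map is injective. By \eqref{eq:geta}, it sends the initial form of $f$ to that of $g$, multiplied by a non-zero constant and by $\X^{e\tau_t}$. Lemma \ref{Lem:ML}(2) now gives the first formula. If a vertex $v-\tau_t$ of $\Delta(g;T)$ were solvable, then $\ini_vf$ and $(U_t+[a_1]_v/e)^e$ would have the same image, and $v$ would be solvable. So $g$ is prepared.
\end{proof}

\begin{Lem}\label{Lem:diff}
Let $g=T^e+a_1T^{e-1}+\ldots+a_e$ be a prepared Weierstrass polynomial with $e$ invertible, $\Delta(g;T)\neq\varnothing$, and roots $\theta_1,\ldots,\theta_e$. For every order,
$$
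\mino\Delta(g;T)=\min_{i,j}\bar\nu(\theta_i-\theta_j).
$$
\end{Lem}

\begin{proof}
Let $\lambda$ be the left-hand side. By Lemma \ref{Lem:branch}(1), all $\theta_i$ have value $\succeq\lambda$. If all differences had value $\succ\lambda$, the same would hold for all $\theta_i+a_1/e$. Then $\ini_\lambda g=(T+[a_1]_\lambda/e)^e$, and $\lambda$ would be solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDisc}(2)]
Since $f$ is reduced and $n!$ is invertible, $\Disc f\neq0$. By Proposition \ref{Prop:split}(2), it is the product of the discriminants of the polynomials at the leaves, up to a monomial and a unit. Apply Proposition \ref{Prop:Newton} to each leaf. At a leaf $\infty$ we have $e=1$, so the discriminant is a monomial times a unit. At an obstruction $\ell$ we obtain a prepared polynomial $g_\ell$ of degree $\geq2$ whose polyhedron is a translate of $\Delta(\ell)$. Hence, for some $\delta\in\IQ^d$,
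\begin{equation}\label{eq:total}
\NP(\Disc f)=\delta+\IR^d_{\geq0}+\sum_\ell m(\ell)\,\NP(\Disc g_\ell).
\end{equation}
If there is no obstruction, $f$ is therefore quasi-ordinary.

Conversely, suppose that $f$ is quasi-ordinary and has an obstruction $\ell$. By \eqref{eq:total}, $g_\ell$ is quasi-ordinary. By Theorem \ref{AJ} its roots $\theta_i$ lie in a Kummer extension. Their differences divide a monomial, so $\theta_i-\theta_j$ is a unit times some $\x^{\alpha_{ij}}$. The identity $(\theta_1-\theta_j)-(\theta_1-\theta_i)=\theta_i-\theta_j$ shows that the $\alpha_{1i}$ are pairwise comparable for $\leq$, and that the least of them is $\leq\alpha_{ij}$ for all $i\neq j$. By Lemma \ref{Lem:diff}, $\Delta(g_\ell;T)$ has a single vertex, a contradiction.
\end{proof}

\begin{Ex}\label{Ex:wild}
Let $R=k[[x_1,x_2]]$ have characteristic $p$ and let $n\geq p$. Put $f=z^n+x_1z^j+x_2$, where $j=1$ if $p$ divides $n$ and $j=n-p$ otherwise. In the first case $\partial_zf=x_1$, and in the second $z\,\partial_zf=n(f-x_2)$. So $f$ is quasi-ordinary. Its polyhedron has two vertices, with initial forms $U_0^n+X_1U_0^j$ and $U_0^n+X_2$. Neither is solvable, so the root of $\kappa(f;\x)$ is an obstruction.
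\end{Ex}

\section{Bounding polyhedra by using braids}

In residue characteristic zero, a Kummer extension of $R$ is a power series ring over a field. So Theorem \ref{ThmDisc}(1) follows from \eqref{eq:total} and from the next result, applied to each $g_\ell$.

\begin{Thm}\label{Thm:summand}
Let $k$ be a field of characteristic zero and let $g\in k[[\x]][T]$ be a reduced and prepared Weierstrass polynomial of degree $e\geq2$. Then Hironaka's polyhedron $\Delta:=\Delta(g;T)$ is a Minkowski summand of $\NP(\Disc g)$.
\end{Thm}

Identify $\IC^e$ with the space of monic polynomials of degree $e$, and let $\Sigma$ be the zero set of the discriminant. The fundamental group of $\IC^e\setminus\Sigma$ is the braid group $B_e$. Turning all roots once around the origin gives the full twist $\Theta$, which is central. We use the following properties of the fractional Dehn twist coefficient.

\begin{Thm}[Malyutin \cite{Ma}; see also {\cite[Theorem 1]{Fe}}]\label{Thm:FDTC}
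For $e\geq3$ there is a function $\omega:B_e\to\IR$ which vanishes on the standard subgroup $B_{e-1}$ and satisfies, for all $\beta,\beta'\in B_e$ and $j\in\IZ$,
$$
\omega(\Theta)=1,\qquad\omega(\beta^j)=j\,\omega(\beta),\qquad|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\leq1.
$$
\end{Thm}

Like every homogeneous quasimorphism, $\omega$ is invariant under conjugation and additive on commuting elements. Step 3 below is the argument which bounds $\omega$ on quasipositive braids; see \cite[Section 2]{Fe} and the references there.

\begin{proof}[Proof of Theorem \ref{Thm:summand}]
A polynomial without a term in $T^{e-1}$ is prepared. So, by Lemma \ref{Lem:diff}, the Tschirnhaus transformation does not change $\Delta$, and we may assume $g=T^e+a_2T^{e-2}+\ldots+a_e$. Put $D:=\Disc g$. If $e=2$, then $\NP(D)=2\Delta$. Let $e\geq3$.

Call $w\in\IQ^d_{>0}$ \emph{general} if $\langle w,\cdot\rangle$ attains its minimum on $\Delta$ at a single point $\lambda(w)$, and on $\NP(D)$ at a single point $\delta(w)$. Let $w_0,w_1$ be general. Put $\lambda_i:=\lambda(w_i)$, $\delta_i:=\delta(w_i)$ and $\rho:=w_1-w_0$. We claim that
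\begin{equation}\label{eq:key}
\langle\rho,\lambda_0-\lambda_1\rangle\leq\langle\rho,\delta_0-\delta_1\rangle.
\end{equation}

\emph{Step 1: an annulus.} After multiplying $w_0$ and $w_1$ by a common integer, we may assume that they are integral and that all $\langle w_i,\lambda_j\rangle$ are integers. Truncating the $a_j$ in high degree keeps $w_0,w_1$ general and preserves $\lambda_i$ and $\delta_i$. The remaining coefficients generate a field which embeds in $\IC$. So, to prove \eqref{eq:key}, we may assume $g\in\IC[\x][T]$.

For small $\varepsilon>0$ substitute $x_j=\varepsilon^{w_{0,j}}y^{\rho_j}$ in $g$. This defines a holomorphic map $\psi:\IC^\times\to\IC^e$, which we consider on the annulus $\varepsilon\leq|y|\leq1$. For $i\in\{0,1\}$, parametrize the boundary circle $C_i$ by $y=\varepsilon^i\xi$, $|\xi|=1$. On $C_i$ we have
$$
\x^\alpha=\varepsilon^{\langle w_i,\alpha\rangle}\xi^{\langle\rho,\alpha\rangle},
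$$
and we use this formula to define $\x^{\lambda_i}$ there. As $\varepsilon\to0$, uniformly in $\xi$, the function $\x^{-\delta_i}D$ tends to a non-zero constant, and
\begin{equation}\label{eq:limit}
\x^{-e\lambda_i}\,g(\x^{\lambda_i}T)\longrightarrow P_i(T),
\end{equation}
where $P_i\in\IC[T]$ is $\ini_{\lambda_i}g$ evaluated at $\X=(1,\ldots,1)$. So, for small $\varepsilon$, the loop $\psi(C_i)$ avoids $\Sigma$ and defines a braid $\beta_i$ up to conjugation. By the argument principle, the number of zeros of $D$ in the annulus, counted with multiplicity, is
$$
L:=\langle\rho,\delta_0-\delta_1\rangle.
$$

\emph{Step 2: the boundary braids.} The polynomial $P_i$ has no term in $T^{e-1}$ and differs from $T^e$. So it has at least two distinct roots. Choose disjoint discs around its distinct roots. For small $\varepsilon$, the roots of the left-hand side of \eqref{eq:limit} stay in these discs while $\xi$ runs through the unit circle. They trace a product $\beta_i'$ of commuting braids, one for each disc. Each disc contains fewer than $e$ strands, so each factor is conjugate to an element of $B_{e-1}$. Hence $\omega(\beta_i')=0$.

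The roots of $g$ are obtained from these roots by multiplication with $\x^{\lambda_i}$, which turns $\langle\rho,\lambda_i\rangle$ times around the origin. So $\beta_i$ is conjugate to $\Theta^{\langle\rho,\lambda_i\rangle}\beta_i'$, and
$$
\omega(\beta_i)=\langle\rho,\lambda_i\rangle.
$$

\emph{Step 3: crossing the annulus.} Fix $\varepsilon$ and add a small general constant vector to $\psi$. This changes neither the $\beta_i$ nor $L$. By Sard's theorem, the new map meets $\Sigma$ only in its smooth part, which consists of the polynomials with $e-1$ distinct roots, and it does so transversally. So there are exactly $L$ intersection points in the annulus, and a small loop around each gives a conjugate of a standard generator of $B_e$. As $e\geq3$, the function $\omega$ vanishes on these conjugates. For a suitable choice of paths, $\beta_0$ is the product of $\beta_1$ and of $L$ such conjugates. Theorem \ref{Thm:FDTC} gives $\omega(\beta_0)\leq\omega(\beta_1)+L$, which is \eqref{eq:key}.

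\emph{Step 4: concavity.} We return to the original $g$. The function
$$
\varphi(w):=\min_{\NP(D)}\langle w,\cdot\rangle-\min_\Delta\langle w,\cdot\rangle
$$
is continuous and piecewise linear on $\IR^d_{\geq0}$. Near a general $w$ it equals $\langle\cdot,\delta(w)-\lambda(w)\rangle$. On a segment joining two general points, all but finitely many rational points are general, and \eqref{eq:key} says that the slope of $\varphi$ does not increase. So $\varphi$ is concave on such segments, and by continuity on the whole orthant. It is therefore the minimum of the finitely many forms $\langle\cdot,\delta(w)-\lambda(w)\rangle$. Let $Q$ be the polyhedron spanned by the vectors $\delta(w)-\lambda(w)$. Then $\NP(D)$ and $\Delta+Q$ have the same support function, so they are equal.
\end{proof}

For cubics whose coefficients are binary forms, Theorem \ref{Thm:summand} is an estimate of the type of Davenport's lower bound for the degree of the difference of a cube and a square \cite{Da}. We finish with the examples announced in the introduction.

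\begin{Ex}\label{Ex:sharp}
Let $\operatorname{char}k=0$ and $e\geq3$, and consider
$$
g=\big(T^{e-2}-(x_1x_2)^{2(e-2)}\big)\big(T^2+2(x_1+x_2)T+x_1^2\big).
$$
Its polyhedron $\Delta$ has the vertices $(1,0)$ and $(0,1)$, with initial forms $T^{e-2}(T+X_1)^2$ and $T^{e-1}(T+2X_2)$. So $g$ is prepared. The resultant of the two factors is $x_1^{2(e-2)}$ times a unit. Hence $\Disc g$ is $2x_1+x_2$ times a monomial and a unit, and $\NP(\Disc g)$ is a translate of $\Delta$.

For $m\geq2$, add a variable $x_3$ and put
$$
u_1:=z^m-x_3,\qquad f:=x_3^{2e}\,g(u_1/x_3^2).
$$
The only leaf of $\kappa(f;\x)$ is an obstruction $\ell$ with system $(z,u_1)$. We have $m(\ell)=m$, and $\Delta(\ell)$ has the vertices $(1,0,2)$ and $(0,1,2)$. As $f$ is a polynomial in $z^m$ whose constant term is $x_3^e$ times a unit, $\Disc f$ is $(\Disc g)^m$ times a monomial and a unit. So $\NP(\Disc f)$ is a translate of $m(\ell)\Delta(\ell)$.

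Thus the coefficient in Theorem \ref{ThmDisc}(1) is optimal for every $m(\ell)$ and every relative degree $e\geq3$ of the obstruction. For $e=2$, the proof shows that the exact contribution is $2m(\ell)\Delta(\ell)$.
\end{Ex}

\begin{Ex}\label{Ex:Frob}
Let $R=k[[x_1,x_2]]$ have characteristic $p\geq5$, and let $q$ be an even power of $p$, so that $q\equiv1$ modulo $6$. Put
$$
a:=x_1^{(q+2)/3}(x_1-x_2),\qquad b:=x_1(x_1-x_2)^{(q+3)/2},\qquad f:=z^3-3az+2b.
$$
Then $f$ is prepared and
$$
\Disc f=108(a^3-b^2)=108\,x_1^2x_2^q(x_1-x_2)^3.
$$
The bounded edge of $\Delta(f;z)$ is given by the vector $\frac{q+3}6(1,-1)$, and that of $\NP(\Disc f)$ by $3(1,-1)$. So, for any $c>0$, the polyhedron $c\,\Delta(f;z)$ is not a summand of $\NP(\Disc f)$ when $q$ is large. For $p\in\{2,3\}$ the same conclusion holds for the cubics of Example \ref{Ex:wild}.
\end{Ex}

\end{document}
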